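\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}{Problem}

\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The number of finite groups with a given Gruenberg--Kegel graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F(n)$ be the greatest finite number of groups that can share a Gruenberg--Kegel graph with at most $n$ vertices. Cameron and Maslova showed that $F(n)=O(n^7)$, and Grechkoseeva and Vasil'ev improved this to $O(n^5)$. We prove the following.
\begin{itemize}
\item $F(n)\le n^{5/4+o(1)}$, and at most $n^{1+o(1)}$ of the groups counted have a socle that is neither linear nor unitary.
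\item $F(n)$ grows faster than every power of $\log n$.
\item The $abc$ conjecture implies $F(n)\le n^{1+o(1)}$, and Schinzel's Hypothesis~H implies $F(n)\ge n/34-3$.
\end{itemize}
The new ingredient in the upper bounds is the use of Diophantine approximation to compare groups of Lie type in different characteristics.
\end{abstract}

\section{Introduction}

All groups in this paper are finite and are counted up to isomorphism. For a group $G$, let $\pi(G)$ be the set of primes dividing $|G|$. The \emph{Gruenberg--Kegel graph} $\Gamma(G)$ has vertex set $\pi(G)$, two distinct primes $r,s$ being joined when $G$ has an element of order $rs$. These graphs are \emph{labelled}: equality of graphs includes equality of the primes at their vertices.

Cameron and Maslova \cite[Theorems 1.2 and 1.3]{CM} proved that a graph $\Gamma$ belongs to infinitely many groups exactly when it belongs to a group with non-trivial solvable radical. They also proved that if $\Gamma$ belongs to only finitely many groups, then all of them are almost simple and no vertex of $\Gamma$ is adjacent to all the others. Let $F(n)$ be the greatest number of groups with graph $\Gamma$, taken over all such $\Gamma$ with at most $n$ vertices. So a graph on $n$ vertices that belongs to more than $F(n)$ groups belongs to infinitely many.

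The bound $F(n)=O(n^7)$ is \cite[Theorem 1.4]{CM}, and Problem~3 of that paper asks for the exact value of $F$ or a better estimate; see also \cite{Maslova}. The best estimate known to us is $F(n)=O(n^5)$, due to Grechkoseeva and Vasil'ev \cite{GV}. Both proofs multiply a bound for the number of socles by a bound for the number of groups with a given socle. Our main result is the following.

\begin{theorem}\label{main}
$F(n)\le n^{5/4+o(1)}$ as $n\to\infty$.
\end{theorem}

By the results quoted above, this follows from part (1) of the next theorem, which is proved in section~\ref{upper}.

\begin{theorem}\label{almost}
Let $\Gamma$ be a labelled graph with at most $n$ vertices, none of which is adjacent to all the others. Let $\mathcal H$ be the set of almost simple groups $H$ with $\Gamma(H)=\Gamma$. Then, uniformly in $\Gamma${\rm:}
\begin{itemize}
\item[$(1)$] $|\mathcal H|\le n^{5/4+o(1)}${\rm;}
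\item[$(2)$] at most $n^{1+o(1)}$ groups in $\mathcal H$ have a socle that is neither linear nor unitary{\rm;}
\item[$(3)$] if the $abc$ conjecture holds, then $|\mathcal H|\le n^{1+o(1)}$.
\end{itemize}
\end{theorem}

Any vertex of $\Gamma$ might be the characteristic of a socle, and Zsigmondy's theorem allows about $n$ groups in each characteristic. To get below $n^2$ we show that different characteristics need essentially different primitive prime divisors. For this we first recover from $\Gamma$ the primes dividing the orders of the field automorphisms, and then apply Roth's method, in the form developed in section~\ref{dioph}.

Zavarnitsine \cite{Zav04} showed that arbitrarily many almost simple groups can have the same graph. A lower bound for $F$ requires, in addition, that only finitely many groups have this graph. In section~\ref{lower} we obtain such bounds.

\begin{theorem}\label{low}
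$(1)$ There is $c>0$ such that $F(n)\ge\exp(c\log n/\log\log n)$ for all large $n$.

$(2)$ If Schinzel's Hypothesis~H holds, then $F(n)\ge n/34-3$.
\end{theorem}

Thus the two conjectures together give $F(n)=n^{1+o(1)}$. We have not been able to prove the upper half of this statement unconditionally. The proof shows that the only obstacle comes from socles $\PSL_N(p^l)$ and $\PSU_N(p^l)$ with $N\le n^{1/3+o(1)}$ and with $\gcd(N,l)$ at least a fixed power of $n$.

\begin{problem}
Prove that $F(n)\le n^{1+o(1)}$ without assuming the $abc$ conjecture.
\end{problem}

\section{Preliminaries}\label{prelim}

Implied constants, and terms $o(1)$ as $n\to\infty$, may depend on a parameter $\eps$ when one has been fixed, but never on the graph or the groups. We write $\pi(a)$, $d(a)$ and $v_r(a)$ for the set of prime divisors, the number of divisors and the $r$-adic valuation of $a$. Euler's function is $\varphi$, and $\Phi_j$ is the $j$th cyclotomic polynomial. A \emph{$\Sigma$-number} is a positive integer $a$ with $\pi(a)\subseteq\Sigma$.

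Let $R_j(x)$ be the set of primes modulo which $x$ has order $j$; each of them is $1$ modulo $j$. Let $\Phi_j^*(x)$ be the largest divisor of $x^j-1$ composed of these primes.

\begin{lemma}[see \cite{Zs,Roitman}]\label{zs}
Let $x\ge2$ and $j\ge3$. Then $\Phi_j^*(x)\ge\Phi_j(x)/j$, and $R_j(x)\ne\emptyset$ unless $(x,j)=(2,6)$.
\end{lemma}

We have $\Phi_j(x)\ge(x-1)^{\varphi(j)}$. Hence, for $x\ge5$ and $j$ larger than an absolute constant,
\begin{equation}\label{size}
\log\Phi_j^*(x)\ge\tfrac12\varphi(j)\log x,\qquad \varphi(j)\ge \frac{j}{|\pi(j)|+1}.
\end{equation}

\begin{lemma}\label{smooth}
If $\Sigma$ is a set of $O(\log n)$ primes, then there are at most $n^{o(1)}$ $\Sigma$-numbers not exceeding $n^3$.
\end{lemma}

\begin{proof}
We use Rankin's trick. For fixed $\eta>0$ the number in question is at most $n^{3\eta}\prod_{s\in\Sigma}(1-s^{-\eta})^{-1}$. The logarithm of the product is $O_\eta(\sum_{i\le|\Sigma|}i^{-\eta})=o(\log n)$.
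\end{proof}

For a vertex $r$ of a graph $\Gamma$, let $\Gamma[r]$ consist of $r$ and its neighbours. Let $t(\Gamma)$ be the greatest size of a coclique, and $t(r,\Gamma)$ the greatest size of a coclique containing $r$. For $\Gamma=\Gamma(G)$ we write $t(G)$ and $t(r,G)$.

Let $S=X(q)$ be a simple group of Lie type, where $q=p^l$ and the \emph{type} $X$ includes the rank. Define $N$ to be the subscript in $\PSL_N$, $\PSU_N$ ($N\ge3$), $B_N$, $C_N$, $D_N$ or ${}^2D_N$, and put $N=2$ for exceptional types. Let $I$ be the set of $i$ for which $\Phi_i(q)$ occurs in the order formula of $X(q)$, and let $h=\max I$. The order formulae show that $\pi(q^u-1)\subseteq\pi(S)$ for $1\le u\le N/2$. Put
\[
E=\pi\big(210N(N-1)\big),\qquad
\delta(S)=\begin{cases}\gcd(N,l)&\text{if $S$ is linear or unitary,}\\1&\text{otherwise.}\end{cases}
\]

By \cite[Theorem 2.5.12]{GLS}, $\Out(S)=A\rtimes B$, where $A$ is the group of outer diagonal automorphisms. The group $A$ is cyclic of order dividing $N$ if $S$ is linear or unitary, and $|A|\le4$ otherwise. The group $B$ has order dividing $6l$, and it is cyclic or embeds in $C_l\times S_3$. For $S\le H\le\Aut(S)$ let $\sigma(H)=\pi(H/S)$, and let $f(H)$ be the order of the image of $H$ in $B$. Thus $\sigma(H)\subseteq\pi(6Nl)$ and $f(H)\mid 6l$.

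\begin{lemma}\label{field}
Let $S\le H\le\Aut(S)$ and $r\in\pi(H)\setminus\sigma(H)$.
\begin{itemize}
\item[$(1)$] A prime outside $\sigma(H)$ is adjacent to $r$ in $\Gamma(H)$ if and only if it is adjacent to $r$ in $\Gamma(S)$.
\item[$(2)$] Let $p\ge5$, $s\in\sigma(H)$ and $s\nmid6N$. Then $s\mid l$, and $s$ is adjacent to $r$ in $\Gamma(H)$ if and only if it is adjacent to $r$ in $\Gamma(S)$ or $r\in\pi(X(q^{1/s}))$.
\end{itemize}
\end{lemma}

\begin{proof}
Elements of $H$ of order prime to $|H/S|$ lie in $S$, which gives (1). In (2), the Sylow $s$-subgroups of $\Out(S)$ are conjugate to groups of field automorphisms, so $H\setminus S$ contains an element of order $s$. By \cite[Proposition 4.9.1]{GLS}, every such element $x$ is a field automorphism and $\pi(C_S(x))=\pi(X(q^{1/s}))$.
\end{proof}

\begin{lemma}[{\cite[Theorem 2]{GV}}]\label{cyclic}
Let $S\le H\le\Aut(S)$, and suppose that no vertex of $\Gamma(H)$ is adjacent to all the others. Then $H/S$ is cyclic, and $(H/S)\cap A=1$ unless $S=\PSL_2(q)$.
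\end{lemma}

The next lemma collects what we need from the adjacency criteria and coclique tables of Vasil'ev and Vdovin \cite{VV05,VV11}. In Table~\ref{tab}, $\nu(i)$ equals $2i$, $i/2$ or $i$ according as $i$ is odd, twice an odd number, or divisible by~$4$.

\begin{lemma}\label{adj}
If $S$ is linear or unitary, then $t(S)=N/2+O(1)$; for the other classical groups $t(S)=3N/4+O(1)$. For $p\ge5$ the following also hold.
\begin{itemize}
\item[$(1)$] The set $\pi(S)\setminus(E\cup\{p\})$ is the union of the sets $R_i(q)\setminus E$ with $i\in I$. Two primes in the same set $R_i(q)\setminus E$ have the same closed neighbourhood in $\Gamma(S)$.
\item[$(2)$] Let $(i,T)$ be one of the two pairs listed for $X$ in Table~{\rm\ref{tab}}, and let $r\in R_i(q)\setminus E$. Then $\Gamma(S)[r]\setminus E=\pi(T)\setminus E$, and this set is a clique.
\item[$(3)$] If $S$ is linear or unitary, $4\mid u$, $u\le N/2$ and $r\in R_u(q)$, then $t(r,S)=u$.
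\end{itemize}
\end{lemma}

In (3), the non-neighbours of $r$ form $u-1$ cliques with no edges between them. These are the sets $R_j(q)$, or $R_{\nu(j)}(q)$ in the unitary case, with $N-u<j\le N$ and $u\nmid j$. The use of $t(r,S)$ to detect the order of $q$ modulo $r$ comes from \cite{Vas15}.

Observe that in each row of Table~\ref{tab} we have $h\le6i$ and $\pi(i)\subseteq E$ for both indices $i$, and that $\pi(T_1)\cap\pi(T_2)\subseteq E$.

\begin{table}[htbp]
\centering\small
\begin{tabular}{|l|l|l|l|l|}
\hline
$X$&$i_1$&$T_1$&$i_2$&$T_2$\\ \hline
$\PSL_N$&$N$&$(q^N-1)/(q-1)$&$N-1$&$q^{N-1}-1$\\
$\PSU_N$&$\nu(N)$&$(q^N-(-1)^N)/(q+1)$&$\nu(N-1)$&$q^{N-1}+(-1)^N$\\
$B_N,C_N$, $N$ even&$2N$&$q^N+1$&$2N-2$&$q(q-1)(q^{N-1}+1)$\\
$B_N,C_N$, $N$ odd&$2N$&$q^N+1$&$N$&$q^N-1$\\
$D_N$, $N$ even&$2N-2$&$q^{N-1}+1$&$N-1$&$q^{N-1}-1$\\
$D_N$, $N$ odd&$2N-2$&$(q^{N-1}+1)(q+1)$&$N$&$q^N-1$\\
${}^2D_N$&$2N$&$q^N+1$&$2N-2$&$(q^{N-1}+1)(q-1)$\\
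$G_2$&$6$&$\Phi_6(q)$&$3$&$\Phi_3(q)$\\
${}^3D_4$&$12$&$\Phi_{12}(q)$&$3$&$q(q+1)(q^3-1)$\\
$F_4$&$12$&$\Phi_{12}(q)$&$8$&$q^4+1$\\
$E_6$&$9$&$\Phi_9(q)$&$8$&$(q^4+1)(q^2-1)$\\
${}^2E_6$&$18$&$\Phi_{18}(q)$&$8$&$(q^4+1)(q^2-1)$\\
$E_7$&$14$&$q^7+1$&$7$&$q^7-1$\\
$E_8$&$30$&$\Phi_{30}(q)$&$24$&$\Phi_{24}(q)$\\ \hline
\end{tabular}
\caption{\label{tab}Two neighbourhoods in $\Gamma(X(q))$}
\end{table}

Finally, we need Evertse's sharp form of Roth's lemma, specialized to integer points. For a multi-index $\beta$, put $\partial_\beta=\prod_i(\beta_i!)^{-1}(\partial/\partial X_i)^{\beta_i}$.

\begin{lemma}[{\cite[Theorem 3]{Ev}}]\label{evertse}
Let $m\ge2$ and $0<\theta\le1$, and let $d_1,\dots,d_m$ be positive integers with sum $d$ such that $d_i/d_{i+1}\ge2m^3/\theta$ for $i<m$. Let $0\ne P\in\mathbb Z[X_1,\dots,X_m]$ have degree at most $d_i$ in $X_i$, and let $\|P\|$ be the Euclidean norm of its vector of coefficients. Suppose that positive integers $x_1,\dots,x_m$ satisfy
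\[
d_i\log x_i>(3m^3/\theta)^m(d+\log\|P\|)\qquad(1\le i\le m).
\]
Then $\partial_\beta P(x_1,\dots,x_m)\ne0$ for some $\beta$ with $\sum\beta_i/d_i<\theta$.
\end{lemma}

\section{Integers close to roots of unity}\label{dioph}

For a prime $r$, a positive integer $g$ prime to $r$, and an integer $x\ge2$, put
\[
\lambda_{r,g}(x)=\frac{v_r(x^g-1)\log r}{\log x}<g.
\]
If this is positive, then Hensel's lemma gives a $g$th root of unity $\zeta\in\mathbb Z_r$ with $v_r(x-\zeta)=v_r(x^g-1)$, and $\zeta$ depends only on $x$ modulo $r$. The $g$th roots of unity in $\mathbb Z_r$ form a cyclic group of order at most $g$.

A sequence $x_1,\dots,x_m$ is \emph{$\Omega$-separated} if $\log x_1\ge\Omega^{m+1}$ and $\log x_{i+1}\ge\Omega\log x_i$ for $i<m$. For $\Lambda\ge2$, a \emph{$\Lambda$-window} is a set $\{x:\Lambda^a\le\log_2x<\Lambda^{a+1}\}$ with $a=0,1,2,\dots$. If $\Omega\le\Lambda^c$ with $c\ge1$, then a set containing no $\Omega$-separated sequence of length $m$ meets only $O(cm)$ windows. Indeed, otherwise we could skip the first $O(cm)$ occupied windows and then choose terms $O(c)$ occupied windows apart.

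The next lemma is proved by Roth's method \cite{Roth}, with moving targets as in \cite{Vojta}. Different primes are allowed to act on different subsets of the variables.

\begin{lemma}\label{roth}
Let $x_1,\dots,x_m\ge2$ be integers, where $m\ge2$, and let $\lambda>0$. Suppose we are given $b$ \emph{blocks} $(r,W)$, where $r$ is a prime and $W$ is a $\mu$-element subset of $\{1,\dots,m\}$, such that blocks with the same prime have disjoint sets. Suppose that each of these primes $r$ is given an integer $g_r\le g$ prime to $r$, and that $\lambda_{r,g_r}(x_i)\ge\lambda$ whenever $(r,W)$ is a block and $i\in W$. Put $\tau=\frac12(2bg)^{-1/\mu}$. If $b\tau\lambda>6m$ and $\Omega\ge8m^3/\tau$, then $x_1,\dots,x_m$ is not $\Omega$-separated.
\end{lemma}

\begin{proof}
Suppose that it is. Take $L$ large and put $d_i=\lceil L/\log x_i\rceil$, so that $d_i\ge1/\tau$ and $L\le d_i\log x_i\le2L$. Then $d_i/d_{i+1}\ge\Omega/2$, and $d=\sum d_i\le2d_1\le4L/\Omega^{m+1}$. For a block $(r,W)$ and $i\in W$, let $\zeta_{r,i}\in\mathbb Z_r$ be the $g_r$th root of unity congruent to $x_i$.

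We seek $P\in\mathbb Z[X_1,\dots,X_m]$, of degree at most $d_i$ in $X_i$, with the following property. For every block $(r,W)$ and every $\alpha$ supported on $W$ with $\sum\alpha_i/d_i<\tau$, the substitution $X_i=\zeta_{r,i}$ ($i\in W$) turns $\partial_\alpha P$ into the zero polynomial in the other variables.

There are $M=\prod(d_i+1)\le2^d$ unknown coefficients. One block asks for the vanishing of at most $(2\tau)^\mu M$ linear forms in them. In each form, collect the terms containing the same root of unity, and require each collection to vanish. This gives at most $bg(2\tau)^\mu M=M/2$ equations in all, with integer coefficients of absolute value at most $2^d$. By Siegel's lemma there is a solution $P\ne0$ whose coefficients have absolute value at most $M2^d\le4^d$.

Now $d+\log\|P\|\le3d$ and $3d\,\Omega^m<L$, so Lemma~\ref{evertse} applies with $\theta=\tau/2$. It gives $\beta$ with $\sum\beta_i/d_i<\tau/2$ such that $Q=\partial_\beta P$ takes a non-zero integer value $z$ at $(x_1,\dots,x_m)$. We have $|z|\le16^de^{2mL}\le e^{3mL}$.

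Fix a prime $r$ occurring in $b_r$ blocks. Expand $Q$ over $\mathbb Z_r$ in powers of $X_i-\zeta_{r,i}$, where $i$ runs over the union of these blocks. Every monomial $\prod(X_i-\zeta_{r,i})^{\gamma_i}$ that occurs has $\sum_{i\in W}\gamma_i/d_i\ge\tau/2$ for each of the $b_r$ disjoint sets $W$. Also $v_r(x_i-\zeta_{r,i})\log r\ge\lambda L/d_i$. Hence $v_r(z)\log r\ge b_r\tau\lambda L/2$. Summing over $r$ gives $b\tau\lambda L/2\le3mL$, a contradiction.
\end{proof}

\begin{prop}\label{one}
Fix $0<\eps\le1$. Let $g$ be sufficiently large in terms of $\eps$, and let $r\nmid g$ be prime. Then a set of pairwise coprime integers $x\ge2$ with $\lambda_{r,g}(x)\ge g^\eps$ has $O(1)$ elements.
\end{prop}

\begin{proof}
Put $m=\lceil3/\eps\rceil$ and $\Lambda=g^{\eps/3}$. Apply Lemma~\ref{roth} with one block, $\mu=m$ and $\lambda=g^\eps$. For large $g$ we have $\tau\lambda>6m$ and $8m^3/\tau\le\Lambda^2$, so the set meets $O(1)$ $\Lambda$-windows.

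Within a window we use a pigeonhole argument like that of \cite{Lenstra}. Suppose that a window contains elements $x_1<\dots<x_m$ of the set, and let $a=\min_iv_r(x_i^g-1)$. The products $\prod x_i^{a_i}$ with $0\le a_i\le g^{1/m}$ are distinct, and there are more than $g$ of them. All are $g$th roots of unity modulo $r^a$, so two are congruent modulo $r^a$. Therefore
\[
g^\eps\log x_1\le a\log r\le mg^{1/m}\log x_m\le mg^{2\eps/3}\log x_1,
\]
which is false for large $g$.
\end{proof}

\begin{prop}\label{many}
Fix $0<\eps<1/10$ and let $n$ be large. Let $V$ be a set of at most $n$ primes, each $r\in V$ being given an integer $g_r$ prime to $r$ with $g_r\le g\le n^3$. Let $\Delta>0$ satisfy $\Delta^2\ge gn^{1+3\eps}$. If $k$ pairwise coprime integers $x\ge2$ satisfy $\sum_{r\in V}\lambda_{r,g_r}(x)\ge\Delta$, then
\[
k\le O(ng/\Delta)+n^{2+3\eps}g/\Delta^2.
\]
\end{prop}

\begin{proof}
Write $\lambda_r=\lambda_{r,g_r}$. If $\lambda_r(x)\ge n^\eps$, then $g_r>n^\eps$ and $\lambda_r(x)\ge g_r^{\eps/3}$. By Proposition~\ref{one}, this happens for $O(1)$ of our integers for each $r$, so these values $\lambda_r(x)$ have total $O(ng)$. Discarding $O(ng/\Delta)$ integers, we may assume that for each $x$ the terms $\lambda_r(x)<n^\eps$ have sum at least $\Delta/2$.

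The terms below $1/n$ contribute at most $1$. Divide the others into at most $2\log_2n$ ranges $[\lambda,2\lambda)$ with $1/n\le\lambda\le n^\eps$. For each $x$, some range contains at least $w=\lceil\Delta/(12\lambda\log_2n)\rceil$ terms. Fix $\lambda$ and let $Y$ be the set of those $x$ for which this range works. We may assume $Y\neq\emptyset$, so $w\le n$. Attach to each $x\in Y$ exactly $w$ primes $r$ with $\lambda_r(x)\ge\lambda$. We have
\[
w\lambda\ge n^{1/2},\qquad w\ge\Delta n^{-\eps-o(1)},\qquad w^2\lambda\ge2gn^{1+\eps}.
\]

\emph{The number of windows.} Let $m=\lceil20n/w\rceil$, so that $20n\le mw\le21n$, and take any $m$ elements of $Y$. If $r$ is attached to $w_r$ of them, form $\lfloor w_r/10\rfloor$ disjoint blocks of size $\mu=10$ with prime $r$. The number $b$ of blocks satisfies $mw/20\le b\le3n$. In Lemma~\ref{roth} we then have $\tau\ge n^{-2/5}/3$, so $b\tau\lambda>6m$ and $8m^3/\tau\le n^4$. Thus $Y$ contains no $n^4$-separated sequence of length $m$, and it meets $O(n/w)$ $n^\eps$-windows.

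\emph{One window.} Here we argue as in Gallagher's larger sieve \cite{Gal}. Call $(r,a)$ a \emph{cell} if $r\in V$ and $a$ is a $g_r$th root of unity modulo $r$. There are at most $ng$ cells. Each $x\in Y$ occupies the $w$ cells $(r,x\bmod r)$ with $r$ attached to $x$. If $x<y$ occupy a common cell $(r,a)$, then $v_r(y-x)\log r\ge\lambda\log x$. So two elements of one window share at most $n^\eps/\lambda$ cells. If the window contains $K$ elements of $Y$, the Cauchy--Schwarz inequality gives
\[
(Kw)^2\le ng\,(Kw+K^2n^\eps/\lambda)\le ngKw+\tfrac12(Kw)^2 .
\]
Hence $K\le2ng/w$.

It follows that $|Y|=O(n^2g/w^2)\le n^{2+2\eps+o(1)}g/\Delta^2$. Summing over $\lambda$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{almost}}\label{upper}

Let $\Gamma$ and $\mathcal H$ be as in the theorem, with $n$ large. We use the classification of finite simple groups, and we may ignore any fixed finite set of socles. The degree of an alternating socle is less than the $(n+1)$st prime, so these socles account for $O(n\log n)$ groups. From now on $H\in\mathcal H$ has socle $S=X(q)$ of Lie type, with $q=p^l$.

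Parts (1) and (2) of the following lemma refine counting arguments from \cite{CM}, and part (4) refines \cite[Lemma 3.1]{GV}.

\begin{lemma}\label{basic}
$(1)$ $N=O(n)$, and $\pi(l)$, $\sigma(H)$ and $E$ have $O(\log n)$ elements.

$(2)$ For a set $\mathcal E$ of divisors of $l$, let $J=\{ue:1\le u\le N/2,\ e\in\mathcal E\}$. Then $|J|\ge N|\mathcal E|n^{-o(1)}$, and $R_j(p)\subseteq\pi(S)$ for all $j\in J$. In particular, $Nd(l)\le n^{1+o(1)}$.

$(3)$ Only $O(\log n)$ types $X$ occur, and for given $X$ and $p$ only $O(1)$ socles occur.

$(4)$ There are $O(\delta(S))$ groups in $\mathcal H$ with a given socle $S$ and a given value of $f(H)$.
\end{lemma}

\begin{proof}
(1), (2) If $j=ue$ with $u\le N/2$ and $e\mid l$, then $R_j(p)\subseteq\pi(q^u-1)\subseteq\pi(S)$. The sets $R_j(p)$ are disjoint, and at most three are empty. Hence $|J|\le n+3$ for every $\mathcal E$. This gives $\lfloor N/2\rfloor\le n+3$ and $2^{|\pi(l)|}\le d(l)\le n+3$, and (1) follows. The product $ue$ determines the part of $u$ prime to $l$. By Lemma~\ref{smooth}, the rest of $u$ has at most $n^{o(1)}$ possible values. This proves (2).

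(3) The graphs $\Gamma$ and $\Gamma(S)$ coincide after $\sigma(H)$ is deleted, so $t(S)=t(\Gamma)+O(\log n)$. By Lemma~\ref{adj}, $N$ takes $O(\log n)$ values. For the second assertion we use an idea of Artin \cite{Artin}. The vertices outside $\pi(S)$ divide $6l$. So if $hl>6$, then $hl$ is the greatest order of $p$ modulo a vertex of $\Gamma$ other than $p$. Thus $\Gamma$, $X$ and $p$ determine $l$, unless $l\le3$.

(4) By Lemma~\ref{cyclic}, $H/S$ is cyclic. Its image $B_1$ in $B$ is cyclic of order $f(H)$, so there are $O(1)$ choices for $B_1$. If $|A|\le4$, then at most four cyclic subgroups of $\Out(S)$ have image $B_1$. Otherwise $S$ is linear or unitary, and $H/S$ is a complement to $A$ in $A\rtimes B_1$. The conjugacy classes of complements correspond to the elements of $H^1(B_1,A)$. As $B_1$ is cyclic, this group is a section of the cyclic group $A$, and it is annihilated by $|B_1|$. So its order is at most $\gcd(N,6l)\le6\delta(S)$.
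\end{proof}

By Lemma~\ref{basic}, each characteristic contributes at most $n^{1+o(1)}$ groups. We may therefore assume that $p\ge5$. At the cost of a factor $O(\log n)$ we also \emph{fix the type} $X$, and with it $N$, $I$, $h$ and $E$. Let $\mathcal S$ be the set of the remaining socles. Since $p$ is a vertex of $\Gamma$, we have $|\mathcal S|=O(n)$.

The next proposition says that the groups with large $l$ draw the orders of their field automorphisms from one small set of primes.

\begin{prop}\label{sigma}
There is a set $\Sigma\supseteq E$ of $O(\log n)$ primes with the following property. If $H\in\mathcal H$ has socle $X(p^l)\in\mathcal S$ with $l>n^3$, then every $s\in\sigma(H)$ with $s\le\sqrt l$ lies in $\Sigma$.
\end{prop}

\begin{proof}
We may assume that such groups exist. Among them choose $H_0$, with socle $S_0=X(q_0)$ and $q_0=p_0^{l_0}$, so that $l_0$ is greatest. Put $\sigma_0=\sigma(H_0)$. Let $H$ and $s$ be as in the statement, with $s\notin E\cup\sigma_0\cup\{p_0\}$. Then $s\mid l$. Since $n$ is large, $\sqrt l$ exceeds $h$ and every prime in $E$.

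Choose a pair $(i,T)$ for $S$ from Table~\ref{tab} with $s\nmid T$, and put $C=\pi(T)\setminus E$. Choose
\[
r\in R_{il/s}(p),\qquad r'\in R_{il}(p).
\]
Both primes exceed $\sqrt l$, and both lie in $R_i(q)$ because $s\nmid i$. Both differ from $s$ and are $1$ modulo $l/s$, so neither divides $l$. Hence neither lies in $E\cup\sigma(H)$.

Let $s'\in\sigma(H)\setminus E$, so that $s'\ge11$. If $r'$ divides $|X(q^{1/s'})|$, then $is'\mid i'$ for some $i'\in I$, which is impossible as $i'\le6i$. If $r$ divides $|X(q^{1/s'})|$, then $is'\mid i's$ for some $i'\in I$, which for the same reason forces $s'=s$. On the other hand, $r$ does divide $\Phi_i(q^{1/s})$. Lemmas~\ref{field} and~\ref{adj}(2) now give
\begin{equation}\label{nbhd}
\Gamma[r']\setminus E=C,\qquad\Gamma[r]\setminus E=C\cup\{s\},
\end{equation}
where $C$ is a clique and $s\notin C$.

We next look at these vertices from the side of $H_0$. By Lemma~\ref{adj}(1), $s\in R_u(q_0)$ for some $u\in I$. Choose $s^*\in R_{ul_0}(p_0)\subseteq R_u(q_0)$. Then $s^*>l_0\ge l$, so $s^*\ne s$ and $s^*\notin E\cup\sigma_0$. Hence $\Gamma(S_0)[s^*]=\Gamma(S_0)[s]$.

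We claim that $r'\notin\Gamma[s^*]$. By \eqref{nbhd}, $r'\notin\Gamma[s]$, so $r'\notin\Gamma(S_0)[s^*]$. If the claim fails, Lemma~\ref{field} therefore shows that $r'\in\sigma_0$ and that $s^*$ divides $|X(q_0^{1/r'})|$. Then $ur'$ divides an element of $I$, contrary to $r'>h$.

By the claim and \eqref{nbhd}, $r$ is adjacent to $s$ but $r\notin\Gamma[s^*]$. As $s$ and $s^*$ lie outside $\sigma_0$ and have the same closed neighbourhood in $\Gamma(S_0)$, Lemma~\ref{field}(1) forces $r\in\sigma_0$.

Finally, $\Gamma[r]\setminus E$ is not a clique, but it becomes one when $s$ is removed. For a given $r$ at most two vertices $s$ have this property, since such a vertex belongs to every non-adjacent pair in $\Gamma[r]\setminus E$. So it suffices to add at most $2|\sigma_0|$ primes to $E\cup\sigma_0\cup\{p_0\}$.
\end{proof}

For $S=X(p^l)\in\mathcal S$, let $\mathcal E(S)$ be the set of $\Sigma$-numbers that divide $l$ and exceed $n^3$. If $l\le n^3$, then $f(H)$ takes at most $d(6l)\le n^{o(1)}$ values. Suppose that $l>n^3$, and let $l_\Sigma$ be the $\Sigma$-part of $l$. At most one prime divisor of $l$ exceeds $\sqrt l$, and it occurs to the first power. So, by Proposition~\ref{sigma} and Lemma~\ref{smooth}, $f(H)$ takes at most $8d(l_\Sigma)\le8|\mathcal E(S)|+n^{o(1)}$ values. By Lemma~\ref{basic}(4), the number of groups in $\mathcal H$ with socle in $\mathcal S$ is at most
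\begin{equation}\label{total}
O\Big(N\sum_{S\in\mathcal S}|\mathcal E(S)|\Big)+n^{o(1)}\sum_{S\in\mathcal S}\delta(S).
\end{equation}
We estimate the two sums in turn.

\begin{prop}\label{first}
$N\sum_{S\in\mathcal S}|\mathcal E(S)|\le n^{1+o(1)}$.
\end{prop}

\begin{proof}
Let $J(S)$ be the set given by Lemma~\ref{basic}(2) for $\mathcal E=\mathcal E(S)$. It suffices to show that there are at most $n^{1+o(1)}$ pairs $(S,j)$ with $j\in J(S)$. To each such pair we assign a pair $(g,r)$.

The number $j$ is divisible by a $\Sigma$-number exceeding $n^3$; let $g$ be the least such divisor. Then $g$ is a prime in $\Sigma$ times a $\Sigma$-number not exceeding $n^3$. By Lemma~\ref{smooth}, only $n^{o(1)}$ values of $g$ arise in total.

The prime divisors of $\Phi_j^*(p)$ are vertices of $\Gamma$, and $|\pi(j)|=O(\log n)$. By \eqref{size}, there is a vertex $r\in R_j(p)$ with
\[
v_r(p^j-1)\log r\ge\frac{c\,j\log p}{n\log n},
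\]
where $c>0$ is absolute. Then $r\nmid g$, and since $g>n^3$,
\[
\lambda_{r,g}(p^{j/g})\ge\frac{cg}{n\log n}\ge g^{1/2}.
\]

By Proposition~\ref{one}, a given pair $(g,r)$ arises from $O(1)$ characteristics $p$. Each characteristic gives $O(1)$ socles, and $j$ is the order of $p$ modulo $r$. So each of the $n^{1+o(1)}$ pairs $(g,r)$ arises from $O(1)$ pairs $(S,j)$.
\end{proof}

If $X$ is neither linear nor unitary, then $\sum\delta(S)=|\mathcal S|=O(n)$. So \eqref{total} and Proposition~\ref{first} prove part (2) of Theorem~\ref{almost}. Parts (1) and (3) follow from the next proposition.

\begin{prop}\label{second}
Let $X$ be linear or unitary. Then $\sum_{S\in\mathcal S}\delta(S)\le n^{5/4+o(1)}$. If the $abc$ conjecture holds, then this sum is at most $n^{1+o(1)}$.
\end{prop}

\begin{proof}
Fix $0<\eps<1/20$. The number $N$ has $n^{o(1)}$ divisors, so we may fix the value $\delta=\delta(S)$. Suppose that this value occurs in $k$ characteristics. In each of them choose one socle $S=X(q)$ with $\delta(S)=\delta$, and one group $H\in\mathcal H$ with this socle. By Lemma~\ref{basic}(3), it suffices to bound $k\delta$. As $k\le n$, we have $k\delta\le n^{1+\eps}$ if $\delta\le n^\eps$. So assume that $N\ge\delta>n^\eps$.

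Let $C$ be an absolute constant such that $|\sigma(H)|\le C\log n$ for all $H$. Let $K$ be a power of $2$ with $2C\log n<K\le4C\log n$, and put
\[
U=\{Ku':\ u'\text{ an odd prime},\ N/4<Ku'\le N/2\}.
\]
By the prime number theorem, $|U|\ge Nn^{-o(1)}$. For a vertex $r$ there is at most one $u\in U$ with $|t(r,\Gamma)-u|\le C\log n$. If there is one, call it $u(r)$; it depends only on $\Gamma$ and $r$.

Call $u\in U$ \emph{good} for $S$ if $R_u(q)\cap\sigma(H)=\emptyset$. At least half of the elements of $U$ are good for $S$. By Lemmas~\ref{field}(1) and~\ref{adj}(3),
\begin{equation}\label{match}
u(r)=u\quad\text{whenever $u$ is good for $S$ and }r\in R_u(q).
\end{equation}

Put $g_r=\delta u(r)$ and $g=\delta N\le n^3$. Let $V$ be the set of vertices $r$ for which $u(r)$ is defined and $r\nmid g_r$. The $k$ integers $x=q^{1/\delta}$ are pairwise coprime. The primes in $R_{\delta u}(x)$ lie in $R_u(q)$ and do not divide $\delta u$. So \eqref{size} and \eqref{match} give
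\[
\sum_{r\in V}\lambda_{r,g_r}(x)\ge\sum_{u\text{ good}}\tfrac12\varphi(\delta u)\ge\Delta,\qquad\text{where }\Delta=\delta N^2n^{-o(1)}.
\]
Proposition~\ref{many} now shows that
\begin{equation}\label{key}
k\delta\le n^{1+o(1)}+\frac{n^{2+3\eps+o(1)}}{N^3}\qquad\text{if }\delta N^3\ge n^{1+4\eps}.
\end{equation}
If $\delta\ge n^{1/4+\eps}$, then \eqref{key} applies, because $N\ge\delta$, and it gives $k\delta\le n^{5/4+o(1)}$. Otherwise $k\delta\le n^{5/4+\eps}$. As $\eps$ is arbitrary, the first assertion follows.

If $N\ge n^{1/3+2\eps}$, then \eqref{key} gives $k\delta\le n^{1+o(1)}$. So, for the second assertion, assume the $abc$ conjecture and let $N<n^{1/3+2\eps}$. As in \cite{Silverman}, apply the conjecture to $1+(q^u-1)=q^u$. It shows that the quotient of $q^u-1$ by the product of its distinct prime divisors is $O(pq^{u/20})$. For $u\in U$ we have $\varphi(u)\ge u/3$, so \eqref{size} yields
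\[
\sum_{r\in R_u(q)}\log r\ge\frac u6\log q-\frac u{20}\log q-\log p-O(1)\ge\frac u{10}\log q .
\]
Let $Z$ be the sum of $\log r$ over all vertices of $\Gamma$. Let $Z(S)$ be the sum of $\log r$ over the primes $r\in R_u(q)$ with $u$ good for $S$. Then
\[
N^2n^{-o(1)}\log q\le Z(S)\le Z\le\log|H|=O(N^2\log q).
\]
Hence $Z(S)\ge Zn^{-o(1)}$ and $\log q\le Zn^{o(1)}/N^2$ for all $k$ socles.

We use the larger sieve again. A cell is now a pair $(r,a)$, where $a$ is a residue of order $u(r)$ modulo $r$, and it has weight $\log r$. The total weight of the cells is at most $NZ$. By \eqref{match}, $S$ occupies cells $(r,q\bmod r)$ of total weight $Z(S)$. The cells shared by $X(q)$ and $X(q')$ have weight at most $\log|q-q'|\le Zn^{o(1)}/N^2$. By the Cauchy--Schwarz inequality,
\[
k^2Z^2n^{-o(1)}\le NZ\big(kZ+k^2Zn^{o(1)}/N^2\big).
\]
Since $N>n^\eps$, this gives $k\le Nn^{o(1)}$. Thus $k\delta\le N^2n^{o(1)}\le n$.
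\end{proof}

This completes the proofs of Theorems~\ref{almost} and~\ref{main}.

\section{Proof of Theorem~\ref{low}}\label{lower}

We use extensions of $E_8(q)$ by field automorphisms. The argument that excludes a solvable radical adapts those used for $E_8(q)$ itself in \cite{Zav13,CM,MPS}. It rests on two known results.

\begin{lemma}[\cite{Vas05}]\label{vas}
Let $G$ be a group with $t(G)\ge5$ and $t(2,G)\ge2$, and let $K$ be its solvable radical. Then $G/K$ is almost simple, and its socle $T$ satisfies $t(T)\ge t(G)-1$. No odd prime non-adjacent to $2$ in $\Gamma(G)$ divides $|K|\cdot|G/K:T|$.
\end{lemma}

\begin{lemma}\label{fix}
Let $E_8(u)$ act on a non-trivial elementary abelian group, and let $r\in R_{24}(u)$. Then some element of order $r$ has a non-trivial fixed point.
\end{lemma}

\begin{proof}
In the defining characteristic, every element of $E_8(u)$ has such a fixed point \cite[Theorem 1.3]{GT}. In any other characteristic, use the subgroup ${}^3D_4(u^2)$ of $E_8(u)$ \cite{LSS}. Its elements of order $u^8-u^4+1$ have non-trivial fixed points by \cite[Proposition 2]{Zav13}.
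\end{proof}

\begin{prop}\label{e8}
Let $q=p^l$, where $p\equiv0$ or $1\pmod5$, $l>1$, and every prime divisor of $l$ is $17$ modulo $30$. For $f\mid l$ with $\pi(f)=\pi(l)$, let $H_f$ be the extension of $S=E_8(q)$ by its group of field automorphisms of order $f$. Then the groups $H_f$ all have the same graph $\Gamma$, and only finitely many groups have this graph.
\end{prop}

\begin{proof}
The set $\sigma(H_f)=\pi(l)$ is a clique, since $H_f/S$ is cyclic. Lemma~\ref{field} describes all other edges in terms that do not involve $f$. This proves the first assertion.

For $i\in I$ choose $r_i\in R_{il}(p)$; then $r_i\nmid l$. By \cite{VV11}, the twelve primes $r_i$ with $i\ge5$ and $i\ne6$ form a coclique in $\Gamma(S)$, and hence in $\Gamma$. Now let $i\in\{15,20,24,30\}$. Since $q\equiv0$ or $1\pmod 5$, the clique $R_i(q)$ is a connected component of $\Gamma(S)$. Its elements are $1$ modulo $3$ or modulo $5$, so they do not divide $l$. Also $r_i\notin\pi(E_8(q^{1/s}))$ for $s\in\pi(l)$. By Lemma~\ref{field}, $\Gamma[r_i]=R_i(q)$, and no prime in $R_i(q)$ is adjacent to $2$ in $\Gamma$.

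Let $\Gamma(G)=\Gamma$, and let $K$ and $T$ be as in Lemma~\ref{vas}. Then $t(T)\ge11$, and $\{2,r_{15},r_{20},r_{24},r_{30}\}$ is a coclique in $\Gamma(T)$. By the tables of \cite{VV05,VV11}, the only simple groups with $t(T)\ge11$ and $t(2,T)\ge5$ are the groups $E_8(u)$ and the Monster. As $r_{30}>71$, we have $T\cong E_8(u)$. The non-neighbours of $2$ in $\Gamma(T)$ form the four cliques $R_j(u)$ with $j\in\{15,20,24,30\}$. So one of our four primes, say $r_i$, lies in $R_{24}(u)$.

Suppose that $K\ne1$. Then $T$ acts on a chief factor $K/K_1$ of $G$, which is an elementary abelian $v$-group for some prime $v$. By Lemma~\ref{vas}, $r_i\nmid|K|$, so Lemma~\ref{fix} shows that $v$ is adjacent to $r_i$. Then $v\in R_i(q)$, so $v$ is odd and non-adjacent to $2$. This contradicts Lemma~\ref{vas}. Hence $K=1$, and \cite[Theorem 1.2]{CM} gives the second assertion.
\end{proof}

The groups $H_f$ have different orders, so they are pairwise non-isomorphic.

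\medskip
\noindent{\bf Proof of Theorem~\ref{low}(1).}
Take $p=5$, and let $l$ be the square of the product of the first $w$ primes that are $17$ modulo $30$. Proposition~\ref{e8} gives $2^w$ groups. Their graph has at most $\log_2|H_l|=O(l)$ vertices, and $\log l=O(w\log w)$ by the prime number theorem for arithmetic progressions. So we can take $w=\lfloor c'\log n/\log\log n\rfloor$ for a small constant $c'>0$.\qed

\medskip
\noindent{\bf Proof of Theorem~\ref{low}(2).}
Hypothesis~H \cite{SS} concerns a finite set of irreducible polynomials in $\mathbb Z[y]$ with positive leading coefficients. It asserts that they take prime values simultaneously infinitely often, provided that no prime divides all values of their product.

Let $l=17^a$ with $a\ge1$. For $E_8$ the set $I$ consists of the $17$ divisors of $14$, $18$, $20$, $24$ and $30$. So the set $J=\{j:\ j\mid il\text{ for some }i\in I\}$ has $17(a+1)$ elements. Let $\Pi$ be the set of primes $r$ with $r-1\in J$; then $|\Pi|\le|J|$ and $5\in\Pi$. Put $\rho=\prod_{r\in\Pi}r$ and $x_0=1+\rho$. Let $c_j$ be the $\Pi$-part of $\Phi_j(x_0)$, and put $M=\rho\prod_{j\in J}c_j$. The polynomials
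\[
x_0+My,\qquad\Phi_j(x_0+My)/c_j\quad(j\in J)
\]
have integer coefficients and are irreducible over $\mathbb Q$. None of their values is divisible by a prime in $\Pi$. For a prime $r\notin\Pi$, choose $y$ so that $x_0+My$ is a primitive root modulo $r$. Since $J$ is closed under taking divisors and $r-1\notin J$, none of the values at this $y$ is divisible by $r$.

Hypothesis~H therefore gives a prime $p\equiv1\pmod5$ for which all the numbers $\Phi_j(p)/c_j$ are prime. Proposition~\ref{e8} gives $a$ groups, and their graph has at most $2+|\Pi|+|J|\le34a+36$ vertices. Hence $F(34a+36)\ge a$, and the result follows because $F$ is non-decreasing.\qed

\end{document}
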